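\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{tm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lm}{Lemma}[section]
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathbb H}
\newcommand{\LL}{\mathcal L}
\newcommand{\DD}{\mathcal D}
\newcommand{\ZZ}{\mathcal Z}
\newcommand{\VV}{\mathcal V}
\newcommand{\one}{\mathbf 1}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{A short proof of wellposedness and regularity for the stochastic Cahn--Hilliard equation with unbounded noise diffusion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Cui and Hong on global existence, uniqueness and regularity for the stochastic Cahn--Hilliard equation on an interval with multiplicative space-time white noise. First, one integration by parts shows that, path by path, the $L^2$ norm of the solution is bounded linearly by the $H^1$ norm of the stochastic convolution. Then the equation is truncated in a way that leaves it unchanged on a ball of $L^2$, and Gronwall's inequality removes the truncation. The same proof covers diffusion coefficients of linear growth, all initial data in $L^2$, and both Dirichlet and Neumann boundary conditions.
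\end{abstract}

\noindent\textbf{AMS subject classifications.} 60H15, 35R60.

\section{Introduction}

This article concerns the stochastic Cahn--Hilliard equation
\begin{equation}\label{spde}
dX(t)+A\big(AX(t)+F(X(t))\big)dt=G(X(t))dW(t),\quad 0<t\le T,\qquad X(0)=X_0,
\end{equation}
in $H=L^2(0,L)$. The operator $A$ is $-\partial_x^2$ with homogeneous Dirichlet or Neumann boundary conditions, and $X_0\in H$ is deterministic. The noise $W$ is a cylindrical Wiener process on $H$, relative to a filtration satisfying the usual conditions. The drift is given by $F=f'$, where $f$ is a quartic polynomial with leading coefficient $c_4>0$. The operator $G(u)$ is multiplication by $g(u)$, where $g:\R\to\R$ is globally Lipschitz. For a double well potential $f$, the equation models phase separation in an alloy subject to thermal fluctuations.

Da Prato and Debussche \cite{DD96} solved the equation with additive noise, and Cardon-Weber \cite{Car01} treated bounded $g$. Antonopoulou, Karali and Millet \cite{AKM16} obtained global solutions when $|g(\xi)|\le C(1+|\xi|^\alpha)$ with $\alpha$ small. Cui and Hong \cite{CH} reached every $\alpha<1$. Their main result \cite[Theorem 5.1]{CH} gives a unique mild solution in $L^{2p}(\Omega;C([0,T];H))$, $p\ge1$, for $X_0$ in the Sobolev space $\HH^\gamma$ with $\gamma>0$. It comes with regularity estimates of order $\gamma$ in space and $\frac\gamma4$ in time for $\gamma<\frac32$. The more recent global results in \cite{AV,BCGKW} allow linear growth, but they concern trace class noise.

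The proof in \cite{CH} is the only one we know for the full range $\alpha<1$. It bounds the spectral Galerkin approximations through a chain of estimates, in $\HH^{-1}$, $H$, $L^6$, $\HH^\gamma$ and the supremum norm, which involves stochastic integration in $L^q$. It then proves convergence in $\HH^{-1}$ by It\^o's formula and a product estimate in negative norms, upgrades the convergence to $H$, and identifies the limit. Uniqueness requires a further computation.

We replace these steps by two observations. The first is the deterministic inequality
\begin{equation}\label{key}
\sup_{t\le\tau}\|X(t)\|_H\le C\Big(1+\|X_0\|_H+\sup_{t\le\tau}\|Z(t)\|_{\HH^1}\Big),
\end{equation}
where $Z$ is the stochastic convolution. It holds because the $L^2$ energy identity for $X-Z$ contains the dissipation $\int X^2(\partial_xX)^2dx$, which on an interval controls $\sup_x|X|^4$ up to a boundary or mean value. Since \eqref{key} is linear in $Z$, Gronwall's inequality gives all moments for any Lipschitz $g$. The second observation is that $F:\HH^1\to L^1$ is Lipschitz on sets that are bounded only in $H$. Projecting onto such a set in the metric of $\HH^1$ yields a globally Lipschitz equation, and \eqref{key} is exactly the bound needed to remove this truncation. The resulting theorem contains that of \cite{CH} and adds the endpoints $\alpha=1$ and $\gamma=0$.

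Several ingredients are borrowed. Subtracting $Z$ is the method of \cite{DD96}, truncation and stopping are used in \cite{Car01,AKM16}, and Lemma \ref{lm-z} is the factorization method of \cite{DKZ87}. The dissipation term above is classical in the theory of the Cahn--Hilliard equation. The plan of bounding the solution linearly by its stochastic convolution comes from Cerrai's work on reaction-diffusion systems \cite{Cer03}; see \cite{MW,Sal} for related uses of superlinear damping. Those works treat second order equations in the supremum norm, and the introduction of the arXiv version of \cite{AKM16} names the Laplacian in front of $F$ as the obstacle to using Cerrai's method here. Our contribution is Lemma \ref{lm-sign}, which overcomes this obstacle, together with the choice of truncation.

Section \ref{sec-2} collects standard linear estimates. Section \ref{sec-pri} proves \eqref{key} and a pathwise regularity estimate, and Section \ref{sec-tr} solves the truncated equation. The main result is stated and proved in Section \ref{sec-wel}.

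\section{Preliminaries}\label{sec-2}

We write $\|\cdot\|$ and $\ip{\cdot}{\cdot}$ for the norm and inner product of $H$, $E=C([0,L])$, and $\LL_2$ for spaces of Hilbert--Schmidt operators. Constants $C$ may depend on $L,T,f,g$ and the exponents in a statement. They depend on $X_0$ or on the truncation level $n$ only when this is indicated.

The eigenvalues of $A$ are $\lambda_j=(j\pi/L)^2$, with $j\ge1$ in the Dirichlet case and $j\ge0$ in the Neumann case. The normalized eigenfunctions $e_j$ are sines or cosines, so $\sup_j\|e_j\|_E<\infty$. For $\gamma\in\R$, let $\HH^\gamma$ be the Hilbert space with norm
\[
\|v\|_{\HH^\gamma}^2=\sum_j(1+\lambda_j)^\gamma\ip{v}{e_j}^2.
\]
Thus $\HH^1$ is $H^1_0(0,L)$ or $H^1(0,L)$, and $\ip{v}{Ay}=\ip{v'}{y'}$ for $v\in\HH^1$ and $y\in\HH^2$. Integrating $(v^2)'$ from a minimum point of $|v|$ gives
\begin{equation}\label{agmon}
\|v\|_E^2\le\min_{[0,L]}|v|^2+2\|vv'\|_{L^1}\le C\|v\|\|v\|_{\HH^1}.
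\end{equation}
As $F$ is cubic, it follows that for $u,v\in\HH^1$,
\begin{gather}
\|F(u)-F(v)\|_{L^1}\le C(1+\|u\|^2+\|v\|^2)\|u-v\|_{\HH^1},\label{lip}\\
\|F(u)\|_{L^1}\le C\big(1+\|u\|^{\frac52}\|u\|_{\HH^1}^{\frac12}\big),\qquad
\|F(u)\|\le C\big(1+\|u\|^2\|u\|_{\HH^1}\big).\label{growth}
\end{gather}

Let $S(t)=e^{-tA^2}$, and let $M_v$ denote multiplication by $v$. For $0\le\gamma\le2$ and $0<t\le T$,
\begin{gather}
\|S(t)v\|_{\HH^\gamma}\le Ct^{-\frac\gamma4}\|v\|,\qquad
\|(S(t)-I)v\|\le t^{\frac\gamma4}\|v\|_{\HH^\gamma},\label{smo}\\
\|AS(t)v\|_{\HH^\gamma}\le Ct^{-\frac58-\frac\gamma4}\|v\|_{L^1},\qquad
\|S(t)M_v\|_{\LL_2(H,\HH^\gamma)}\le Ct^{-\frac18-\frac\gamma4}\|v\|.\label{ker}
\end{gather}
The bounds \eqref{smo} hold mode by mode. For \eqref{ker}, use
\[
|\ip{v}{e_j}|\le C\|v\|_{L^1},\qquad \sum_k\ip{ve_k}{e_j}^2=\|ve_j\|^2\le C\|v\|^2,
\]
together with $\sum_j(1+\lambda_j)^ae^{-2t\lambda_j^2}\le Ct^{-\frac a2-\frac14}$ for $a=\gamma+2$ and $a=\gamma$. The last display also shows that $\|AS(t)v\|_{\HH^{-3}}\le C\|v\|_{L^1}$ and $\|M_v\|_{\LL_2(H,\HH^{-1})}\le C\|v\|$. Hence the convolutions
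\[
\DD h(t)=\int_0^tAS(t-s)h(s)\,ds,\qquad \ZZ\sigma(t)=\int_0^tS(t-s)M_{\sigma(s)}\,dW(s)
\]
are defined in $\HH^{-3}$ for $h\in L^1(0,T;L^1)$ and for predictable $\sigma$ with paths in $L^2(0,T;H)$.

A \emph{mild solution} of \eqref{spde} is an adapted process $X$ with continuous paths in $H$ such that, almost surely, $F(X)\in L^1(0,T;L^1)$ and
\begin{equation}\label{mild}
X(t)=S(t)X_0-\DD F(X)(t)+\ZZ g(X)(t)
\end{equation}
for all $t\in[0,T]$. The condition on $F(X)$ is there to give a meaning to the drift term. No moments or further regularity are assumed.

The next two lemmas are standard, and we include their proofs.

\begin{lm}\label{lm-y}
If $h\in L^2(0,T;H)$, then $Y=S(\cdot)X_0-\DD h$ lies in $C([0,T];H)\cap L^2(0,T;\HH^2)$, and
\[
\|Y(t)\|^2=\|X_0\|^2-2\int_0^t\ip{AY+h}{AY}\,ds.
\]
\end{lm}

\begin{proof}
The Fourier coefficients satisfy $\dot y_j=-\lambda_j^2y_j-\lambda_jh_j$, so
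\[
\tfrac d{dt}y_j^2=-2(\lambda_jy_j+h_j)\lambda_jy_j\le h_j^2-\lambda_j^2y_j^2.
\]
The inequality gives $\sum_j\big(\sup_ty_j^2+\int_0^T\lambda_j^2y_j^2\,dt\big)<\infty$, which implies the stated regularity. Now integrate the equality and sum over $j$.
\end{proof}

For a stopping time $\tau\le T$ and each $t$, the local property of the It\^o integral gives
\begin{equation}\label{local}
\ZZ\sigma(t)=\ZZ(\one_{[0,\tau]}\sigma)(t)\quad\text{a.s. on }\{t\le\tau\}.
\end{equation}

\begin{lm}\label{lm-z}
Let $\gamma\in[0,\frac32)$ and $p>2$ with $\frac\gamma4+\frac1p<\frac38$. Let $\sigma$ be predictable with paths in $L^p(0,T;H)$. Then $\ZZ\sigma$ has a version with continuous paths in $\HH^\gamma$, and for every stopping time $\tau\le T$,
\[
\E\sup_{t\le\tau}\|\ZZ\sigma(t)\|_{\HH^\gamma}^p\le C\,\E\int_0^\tau\|\sigma(s)\|^p\,ds.
\]
\end{lm}

\begin{proof}
By \eqref{local} and localization, we may assume that $\tau=T$ and that the right side is finite. Choose $\theta\in(\frac\gamma4+\frac1p,\frac38)$ and put $V(s)=\int_0^s(s-r)^{-\theta}S(s-r)M_{\sigma(r)}\,dW(r)$. Since $2\theta+\frac14<1$, Burkholder's inequality, \eqref{ker} and Young's convolution inequality give
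\[
\E\int_0^T\|V\|^p\,ds\le C\,\E\int_0^T\Big(\int_0^s(s-r)^{-2\theta-\frac14}\|\sigma(r)\|^2dr\Big)^{\frac p2}ds\le C\,\E\int_0^T\|\sigma\|^p\,ds.
\]
The factorization formula (\cite{DKZ87}, \cite[Chapter 5]{DZ92}), a consequence of the stochastic Fubini theorem, states that
\[
\ZZ\sigma(t)=\frac{\sin\pi\theta}{\pi}\int_0^t(t-s)^{\theta-1}S(t-s)V(s)\,ds\quad\text{a.s.}
\]
By \eqref{smo}, the norm of $t^{\theta-1}S(t):H\to\HH^\gamma$ is at most $Ct^{\theta-1-\frac\gamma4}$, which belongs to $L^{p/(p-1)}(0,T)$. The last convolution is therefore continuous in $\HH^\gamma$ and bounded by $C\|V\|_{L^p(0,T;H)}$.
\end{proof}

We always use this continuous version.

\section{A priori estimate and regularity estimate along a path}\label{sec-pri}

This section is deterministic. We study the equation
\begin{equation}\label{path}
X=S(\cdot)X_0-\DD F(X)+Z
\end{equation}
for a given function $Z$. The following lemma is the main step. It implies that $\|X-Z\|$ cannot increase while it is large compared with $Z$ and $X_0$.

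\begin{lm}\label{lm-sign}
There is a constant $C_*=C_*(L,f)$ with the following property. Let $y\in\HH^2$, $z\in\HH^1$ and $K=1+\min_{[0,L]}|y|+\|z\|_{\HH^1}$. If $\|y\|\ge C_*K$, then
\[
\ip{Ay+F(y+z)}{Ay}\ge0.
\]
\end{lm}

\begin{proof}
The polynomial $F'$ has leading term $12c_4\xi^2$. Fix $\kappa\ge0$ such that $b=F'+\kappa$ satisfies
\[
2c_4\xi^2\le b(\xi)\le C(1+\xi^2),\qquad\xi\in\R.
\]
Put $u=y+z$ and $w=F(u)-F(0)+\kappa u$. Under either boundary condition $w\in\HH^1$, and $w'=b(u)u'$. Since $u'y'=u'(u'-z')\ge\frac12(|u'|^2-|z'|^2)$, we have
\[
\ip{w}{Ay}=\int_0^Lb(u)u'y'\,dx\ge c_4\|uu'\|^2-C(1+\|u\|_E^2)K^2.
\]
For the remaining terms, completing the square gives
\[
\ip{Ay+F(0)-\kappa u}{Ay}\ge-\tfrac14\|F(0)-\kappa u\|^2\ge-C(1+\|u\|_E^2).
\]
Moreover $\min|u|\le\min|y|+\|z\|_E\le CK$. The first inequality in \eqref{agmon} therefore yields $\|u\|_E^4\le CK^4+8L\|uu'\|^2$. Combining the three bounds, we get
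\[
\ip{Ay+F(u)}{Ay}\ge\frac{c_4}{8L}\|u\|_E^4-CK^2\|u\|_E^2-CK^4.
\]
The right side is nonnegative once $\|u\|_E/K$ exceeds a constant depending on $L$ and $f$. This holds for large $C_*$, because $\sqrt L\|u\|_E\ge\|y\|-\|z\|\ge(C_*-1)K$.
\end{proof}

\begin{prop}\label{prop-key}
Let $\tau\in[0,T]$ and $Z\in C([0,\tau];\HH^1)$. If $X$ satisfies \eqref{path} on $[0,\tau]$ and $F(X)\in L^2(0,\tau;H)$, then \eqref{key} holds with $C=C(L,f)$.
\end{prop}

\begin{proof}
Let $Y=X-Z$. Whenever $Y(t)\in\HH^2$, we have $\min_{[0,L]}|Y(t)|\le L^{-1/2}\|X_0\|$. Indeed, $Y(t)$ vanishes at the boundary in the Dirichlet case, and it has the same mean as $X_0$ in the Neumann case. Set
\[
r=\|X_0\|+C_*\Big(1+L^{-1/2}\|X_0\|+\sup_{t\le\tau}\|Z(t)\|_{\HH^1}\Big).
\]
By Lemmas \ref{lm-y} and \ref{lm-sign}, the function $\|Y\|^2$ is absolutely continuous, and its derivative is nonpositive almost everywhere on $\{\|Y\|>r\}$. Since $\|Y(0)\|\le r$, we obtain $\|Y\|\le r$ on $[0,\tau]$, and \eqref{key} follows.
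\end{proof}

Next we show that a solution which is bounded in $H$ is automatically regular. This is used for uniqueness and regularity, but not for existence.

\begin{prop}\label{prop-reg}
Let $\gamma\in[0,\frac32)$, $X_0\in\HH^\gamma$ and $Z\in C([0,T];\HH^{\gamma\vee1})$. Suppose that $X\in C([0,T];H)$ satisfies \eqref{path} with $F(X)\in L^1(0,T;L^1)$, and set
\[
\Lambda=1+\|X_0\|_{\HH^\gamma}+\sup_{t\le T}\|X(t)\|+\sup_{t\le T}\|Z(t)\|_{\HH^{\gamma\vee1}}.
\]
Then $X\in C([0,T];\HH^\gamma)$, and for $0<t\le T$,
\begin{equation}\label{reg}
\|X(t)-S(t)X_0\|_{\HH^{\gamma\vee1}}\le C\Lambda^6,\qquad
\|F(X(t))\|_{L^1}\le C\Lambda^6t^{\frac\gamma4-\frac38}.
\end{equation}
\end{prop}

\begin{proof}
Let $d(t)=\|\DD F(X)(t)\|_{\HH^1}\in[0,\infty]$. By \eqref{ker},
\[
d(t)\le C\int_0^t(t-s)^{-\frac78}\|F(X(s))\|_{L^1}\,ds,
\]
so $d\in L^1(0,T)$. Since $\|X(t)\|_{\HH^1}\le C\Lambda t^{-\frac14}+d(t)$, the first bound in \eqref{growth} gives
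\begin{equation}\label{f-d}
\|F(X(t))\|_{L^1}\le C\Lambda^3\big(t^{-\frac18}+d(t)^{\frac12}\big).
\end{equation}
The integral $\int_0^t(t-s)^{-\frac78}s^{-\frac18}ds$ is a finite constant, and so
\begin{equation}\label{d-d}
d(t)\le C\Lambda^3\Big(1+\int_0^t(t-s)^{-\frac78}d(s)^{\frac12}\,ds\Big).
\end{equation}
Put $N_q=(T^{-1}\int_0^Td(t)^q\,dt)^{1/q}$ for $q\ge1$. By Young's convolution inequality,
\[
N_{2q}\le C\Lambda^3\big(1+N_q^{1/2}\big),
\]
with $C$ independent of $q$. As $N_1<\infty$, every $N_q$ is finite. Using $N_q\le N_{2q}$ on the right, we get $N_{2q}\le C\Lambda^6$. Letting $q\to\infty$ shows that $d\le C\Lambda^6$ almost everywhere, and then everywhere by \eqref{d-d}.

If $\gamma<1$, this bound and \eqref{f-d} prove \eqref{reg}. If $\gamma\ge1$, then $\|S(t)X_0\|_{\HH^1}\le\Lambda$, so $\|X(t)\|_{\HH^1}\le C\Lambda^6$. Now \eqref{growth} gives $\|F(X(t))\|_{L^1}\le C\Lambda^6$, and \eqref{ker} gives $\|\DD F(X)(t)\|_{\HH^\beta}\le C_\beta\Lambda^6$ for every $\beta\in[0,\frac32)$. Again \eqref{reg} follows.

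In both cases $\DD F(X)$ is continuous in $H$ by \eqref{path}, and it is bounded in $\HH^\beta$ for some $\beta>\gamma$. By interpolation it is continuous in $\HH^\gamma$, and hence so is $X$.
\end{proof}

\section{Analysis of the truncated equation}\label{sec-tr}

For an integer $n>\|X_0\|$, the set
\[
B_n=\{u\in\HH^1:\|u\|\le n\}
\]
is closed and convex in the Hilbert space $\HH^1$. Let $\Pi_n$ be the nearest point projection onto $B_n$ \emph{for the norm of $\HH^1$}. It is $1$-Lipschitz in $\HH^1$ and fixes every point of $B_n$, including $0$. By \eqref{lip} and \eqref{growth}, the maps $F_n(u)=F(\Pi_nu)$ and $g_n(u)=g(\Pi_nu)$ satisfy
\begin{gather}
\|F_n(u)-F_n(v)\|_{L^1}+\|g_n(u)-g_n(v)\|\le C_n\|u-v\|_{\HH^1},\label{lip-n}\\
\|F_n(u)\|\le C_n(1+\|u\|_{\HH^1}),\qquad\|g_n(u)\|\le C_n.\label{growth-n}
\end{gather}
Let $\VV$ be the space of predictable processes in $L^2(\Omega\times(0,T);\HH^1)$, and define
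\[
\Phi_n(u)=S(\cdot)X_0-\DD F_n(u)+\ZZ g_n(u),\qquad u\in\VV.
\]

\begin{lm}\label{lm-fix}
The map $\Phi_n$ has a fixed point $X^n\in\VV$ with continuous paths in $H$. Moreover, let $\tau\le T$ be a stopping time, and let $U$ be a continuous adapted $H$-valued process with $\one_{[0,\tau]}U\in\VV$. If $U$ satisfies \eqref{mild} and $\|U\|\le n$ on $[0,\tau]$, then $U=X^n$ on $[0,\tau]$ almost surely.
\end{lm}

\begin{proof}
By \eqref{growth-n} and Lemmas \ref{lm-y} and \ref{lm-z}, each $\Phi_n(u)$ is adapted and continuous in $H$. By \eqref{smo} and \eqref{ker}, $\Phi_n(0)\in\VV$. Apply \eqref{ker} and \eqref{lip-n}, with the Cauchy--Schwarz inequality for the drift and the It\^o isometry for the noise. This gives
\[
\E\|\Phi_n(u)(t)-\Phi_n(v)(t)\|_{\HH^1}^2\le C_n\int_0^t\big((t-s)^{-\frac78}+(t-s)^{-\frac34}\big)\E\|u(s)-v(s)\|_{\HH^1}^2\,ds.
\]
In the equivalent norm $\|u\|_\mu^2=\E\int_0^Te^{-\mu t}\|u(t)\|_{\HH^1}^2dt$ on $\VV$, we obtain
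\[
\|\Phi_n(u)-\Phi_n(v)\|_\mu^2\le C_n\big(\mu^{-\frac18}+\mu^{-\frac14}\big)\|u-v\|_\mu^2.
\]
Thus $\Phi_n$ is a contraction for large $\mu$, which gives $X^n$. The map $u\mapsto\one_{[0,\tau]}\Phi_n(u)$ is then also a contraction. By \eqref{local}, it fixes both $\one_{[0,\tau]}U$ and $\one_{[0,\tau]}X^n$. These are therefore equal in $\VV$, and continuity finishes the proof.
\end{proof}

Define $\tau_n=\inf\{t:\|X^n(t)\|\ge n\}\wedge T$. For almost every $t\le\tau_n$ we have $\Pi_nX^n(t)=X^n(t)$. Hence $X^n$ satisfies \eqref{mild} on $[0,\tau_n]$ by \eqref{local}, and $F(X^n)\in L^2(0,\tau_n;H)$ almost surely by \eqref{growth-n}.

\begin{prop}\label{prop-mom}
For every $p\ge1$ there is a constant $C$, independent of $n$, such that
\[
\E\sup_{t\le\tau_n}\|X^n(t)\|^p\le C(1+\|X_0\|^p).
\]
\end{prop}

\begin{proof}
It suffices to treat $p>8$. The function $\phi(t)=\E\sup_{s\le t\wedge\tau_n}\|X^n(s)\|^p$ is bounded by $n^p$. Proposition \ref{prop-key} and Lemma \ref{lm-z} with $\gamma=1$ give
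\[
\phi(t)\le C\Big(1+\|X_0\|^p+\E\sup_{s\le t\wedge\tau_n}\|\ZZ g(X^n)(s)\|_{\HH^1}^p\Big)
\le C\Big(1+\|X_0\|^p+\int_0^t\phi(s)\,ds\Big),
\]
since $\|g(u)\|\le C(1+\|u\|)$. Apply Gronwall's inequality.
\end{proof}

\section{Global existence and regularity estimate}\label{sec-wel}

\begin{tm}\label{tm-well}
Let $T>0$ and $X_0\in H$, and let $g$ be globally Lipschitz. Under either boundary condition, Eq.~\eqref{spde} has a mild solution $X$, unique up to indistinguishability. For every $p\ge1$,
\[
\E\sup_{t\le T}\|X(t)\|^p\le C(1+\|X_0\|^p).
\]
In particular, $X\in L^{2p}(\Omega;C([0,T];H))$ for every $p\ge1$.
\end{tm}

\begin{proof}
\emph{Existence.} Let $m>n$ and $\tau=\inf\{t:\|X^m(t)\|\ge n\}\wedge T$, so that $\tau\le\tau_m$. Lemma \ref{lm-fix} with $U=X^m$ gives $X^m=X^n$ on $[0,\tau]$, and hence $\tau=\tau_n$. Thus the times $\tau_n$ increase, and the processes $X^n$ are consistent up to these times. By Proposition \ref{prop-mom},
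\[
\PP(\tau_n<T)\le C(1+\|X_0\|)/n.
\]
So, almost surely, $\tau_n=T$ for all large $n$, and the sequence of paths $X^n$ is eventually constant. Its limit $X$ is adapted and continuous, and it equals $X^n$ on $[0,\tau_n]$. By \eqref{local}, $X$ is a mild solution. The moment bound follows from Proposition \ref{prop-mom} by monotone convergence.

\emph{Uniqueness.} Let $U$ be any mild solution. By Lemma \ref{lm-z}, $\ZZ g(U)$ is continuous in $\HH^1$. Proposition \ref{prop-reg} with $\gamma=0$ and \eqref{smo} then show that $U\in L^2(0,T;\HH^1)$ almost surely. Therefore the stopping times
\[
\rho_n=\inf\Big\{t:\|U(t)\|+\int_0^t\|U(s)\|_{\HH^1}^2\,ds\ge n\Big\}\wedge T
\]
equal $T$ for all large $n$, almost surely. Lemma \ref{lm-fix} gives $U=X^n$ on $[0,\rho_n]$, and so $U=X$.
\end{proof}

The regularity estimates now follow from the pathwise bounds.

\begin{prop}\label{prop-final}
Let $\gamma\in[0,\frac32)$, $X_0\in\HH^\gamma$ and $p\ge1$. The solution $X$ has continuous paths in $\HH^\gamma$, and for $0\le s<t\le T$,
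\[
\E\sup_{r\le T}\|X(r)\|_{\HH^\gamma}^p\le C(X_0),\qquad
\|X(t)-X(s)\|_{L^p(\Omega;H)}\le C(X_0)(t-s)^{\frac\gamma4}.
\]
If $X_0\in E$, then also $\E\sup_{r\le T}\|X(r)\|_E^p\le C(X_0)$.
\end{prop}

\begin{proof}
We may assume $p\ge2$. Apply Proposition \ref{prop-reg} with $Z=\ZZ g(X)$. By Theorem \ref{tm-well} and Lemma \ref{lm-z}, $\Lambda$ has moments of all orders. This gives the continuity and the first estimate.

For the second estimate, write
\[
X(t)-X(s)=(S(t-s)-I)X(s)-\int_s^tAS(t-r)F(X(r))\,dr+\int_s^tS(t-r)G(X(r))\,dW(r).
\]
By \eqref{smo}, the first term has norm at most $(t-s)^{\frac\gamma4}\|X(s)\|_{\HH^\gamma}$. By \eqref{ker} and \eqref{reg}, the second has norm at most
\[
C\Lambda^6\int_s^t(t-r)^{-\frac58}(r-s)^{\frac\gamma4-\frac38}\,dr\le C\Lambda^6(t-s)^{\frac\gamma4}.
\]
By Burkholder's inequality and \eqref{ker}, the third has $L^p(\Omega;H)$ norm at most $C\|\Lambda\|_{L^p(\Omega)}(t-s)^{\frac38}$. This suffices because $\frac\gamma4<\frac38$.

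Finally, let $X_0\in E$. Extend $X_0$ to a $2L$-periodic function, odd in the Dirichlet case and even in the Neumann case. Then $S(t)$ acts by convolution with $t^{-1/4}\varphi(t^{-1/4}\,\cdot)$, where $\varphi$ is the Schwartz function with Fourier transform $e^{-\xi^4}$. Hence $\|S(t)X_0\|_E\le\|\varphi\|_{L^1(\R)}\|X_0\|_E$. The last estimate follows from \eqref{reg} and the embedding $\HH^1\subset E$.
\end{proof}

\section{Conclusion}

Global existence for Eq.~\eqref{spde} follows from one energy inequality, one contraction and one application of Gronwall's inequality. A pathwise smoothing estimate then gives uniqueness among all mild solutions, as well as the regularity in space and time. This recovers the wellposedness theorem of \cite{CH} and the accompanying regularity estimates, without sublinear growth of $g$ or positive regularity of $X_0$. The convergence rate of the Galerkin scheme and the exponential integrability obtained in \cite{CH} are separate results, which we neither use nor reprove. The argument is one dimensional, since it relies on \eqref{agmon} and on the stochastic convolution taking values in $\HH^1$.

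\end{document}
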